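\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newcommand{\veps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\chck}{\mathsf{check}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{opt}}

\begin{document}

\title{Farthest-First Traversal Suffices for Outliers in Constrained Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{(A Short Proof of the Outlier to Outlier-Free Reduction)}
\institute{}
\maketitle

\begin{abstract}
In the outlier version of a constrained $k$-median or $k$-means problem, up to $m$ points may remain unclustered. Jaiswal and Kumar showed that such a problem reduces to $\left(\frac{k+m}{\veps}\right)^{O(m)}$ outlier-free instances at the loss of a factor $1+\veps$. Their proof uses a constant-factor approximation for clustering with $k+m$ centers, distance-based sampling, minimum-cost $b$-matching, and a rerouting of the matching along paths.

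We give a proof that needs none of these. We split the input into cells by farthest-first traversal, guess the number of outliers in each cell, and delete that many \emph{arbitrary} points from it. The analysis is one packing argument and one exchange argument. It covers the full theorem, including its labelled version and its running time, and the reduction is deterministic.
\end{abstract}

\section{Introduction}

The $k$-median and $k$-means problems ask for $k$ clusters, each with a center, that minimize the sum of distances or squared distances from points to their centers. Applications often add \emph{constraints}, such as capacities, minimum cluster sizes or fairness requirements. They may also allow $m$ points to be discarded as \emph{outliers}.

Jaiswal and Kumar~\cite{jk23} proved that, when $k$ and $m$ are treated as parameters, outliers cost almost nothing in approximation quality. For a broad class of constraints, an $\alpha$-approximation without outliers yields an $\alpha(1+\veps)$-approximation with outliers. This note gives a short, self-contained proof of their theorem.

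\subsection{Preliminaries}

We work in the model of~\cite{jk23}. Write $[k]=\{1,\dots,k\}$. Let $D$ be a metric, let $D(x,S)=\min_{y\in S}D(x,y)$, and fix $z=1$ for $k$-median or $z=2$ for $k$-means. An instance $\cI=(X,F,k,m,\chck,\cost)$ has a set $X$ of $n$ points, some of which may be co-located, and a set $F$ of allowed centers. A \emph{solution} is a partition $X_0,X_1,\dots,X_k$ of $X$ with $|X_0|\le m$, together with centers $f_1,\dots,f_k\in F$. The points of $X_0$ are its outliers.
\begin{itemize}
\item The solution is \emph{feasible} if the predicate $\chck$ accepts it. This predicate may depend in any way on the centers and on the sizes $|X_1|,\dots,|X_k|$, and it depends on nothing else.
\item Its $\cost$ is $\sum_{i\in[k]}\sum_{x\in X_i}D^z(x,f_i)$. The least cost of a feasible solution is denoted $\opt(\cI)$.
\end{itemize}
In the \emph{labelled} version there is also a map $\sigma:X\to[\ell]$, and $\chck$ may depend on all the counts $|X_i\cap\sigma^{-1}(l)|$ for $i\in[k]$ and $l\in[\ell]$.

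For $Y\subseteq X$, let $\cI-Y$ be the \emph{outlier-free} instance with point set $X\setminus Y$, no outliers, and all other data unchanged. If $|Y|\le m$, a feasible solution of $\cI-Y$ is a feasible solution of $\cI$ with outlier set $Y$ and the same cost.

A distance evaluation takes unit time. An algorithm for the outlier-free problem returns a feasible solution with its cost, or reports failure if there is none. We assume that $\cI$ is feasible and, to exclude trivialities, that $k,m\ge1$ and $0<\veps\le1$.

\subsection{Our results}

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose the outlier-free version of a constrained clustering problem has an $\alpha$-approximation algorithm $\A$ that takes time $T_\A(n)$ on inputs of size at most $n$. Then the version with $m$ outliers has an $\alpha(1+\veps)$-approximation algorithm with running time
\[
q\cdot T_\A(n)+O\Big(n\Big(k+\frac{m}{\veps^z}\Big)\Big)+O(qm),
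\]
where $q=\big(O(k/m+\veps^{-z})\big)^m\le\left(\frac{k+m}{\veps}\right)^{O(m)}$. Apart from its calls to $\A$, the algorithm is deterministic.
\end{theorem}

\begin{theorem}[Main Theorem: labelled version]\label{thm:labelled}
Theorem~\ref{thm:main} also holds for instances with $\ell$ labels, with
$q=\big(O(\ell(k/m+\veps^{-z}))\big)^m\le\left(\frac{(k+m)\ell}{\veps}\right)^{O(m)}$.
\end{theorem}

These statements imply Theorems 1 and 2 of~\cite{jk23}, and hence the applications derived there. The algorithm of~\cite{jk23} is randomized and has running time
\[
T_{\mathcal C}(n)+q\cdot T_\A(n)+O\Big(n\Big(k+\frac{m^{z+1}\log m}{\veps^z}\Big)\Big)+O\big(q\ell m^2(k+m)^3\big),
\]
with $q=\left(\frac{(k+m)\ell}{\veps}\right)^{O(m)}$, and $\ell=1$ when there are no labels. Here $T_{\mathcal C}$ is the time taken by a constant-factor approximation for unconstrained clustering, which we do not need.

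\subsection{Comparison with earlier work}

Bhattacharya et al.~\cite{bgjk20} gave a reduction of this type for Euclidean $k$-means, using $D^2$-sampling. Agrawal et al.~\cite{aisx23} handled general metrics with coresets, and Dabas et al.~\cite{dgi23} extended that method to capacitated and fair clustering. Both of the latter start from an approximate solution with $k+m$ centers, sample from rings around these centers, and rely on concentration bounds.

The proof of Jaiswal and Kumar~\cite{jk23} is the closest to ours. It also starts from $k+m$ approximate centers. Outliers far from these centers are caught by $D^z$-sampling. For the others, it guesses how many belong to each center and selects substitutes by $b$-matching. A substitute may itself be an optimal outlier belonging to another center, so the analysis must then reroute the correspondence along paths. We take from~\cite{jk23} the idea of guessing counts and exchanging outliers for nearby substitutes.

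More recently, Zhang et al.~\cite{zpl26} gave a sampling-based reduction for $k$-median with $(k/m+1/\veps)^{O(m)}$ instances (we quote the result from their abstract). A bound of this form is therefore not new. Our contribution is the elementary proof, which reaches it without sampling and for all the constraints above.

Our other ingredients also have precedents. Farthest-first traversal and its separation property are due to Gonzalez~\cite{gon85}. For $k$-\emph{center} with outliers, Malkomes et al.~\cite{mkcwm15} run the traversal for $k+m$ steps. Ceccarello et al.~\cite{cpp19} run it longer and bound the number of steps through the doubling dimension. For a sum objective we need no assumption on the dimension, because every additional well-separated point adds to the optimal cost. Finally, Jiang and Lou~\cite{jl25} use partitions into parts of diameter $O(\veps\cdot\opt/m)$, together with preservation of the part sizes, to build coresets for $k$-median with outliers. They obtain their partitions from an approximate clustering.

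\subsection{Our Techniques}

Moving $m$ points by a distance of about $\veps(\opt(\cI)/m)^{1/z}$ each changes the optimal cost by only a factor $1+O(\veps)$. We show that $k+O(m/\veps^z)$ steps of farthest-first traversal split \emph{all} of $X$, outliers included, into cells of this diameter (Lemma~\ref{lem:radius}). It then matters only how many points are deleted from each cell (Lemma~\ref{lem:exchange}).

This removes the machinery of~\cite{jk23}. No point is far from the traversal, so there is nothing to sample. Any points of a cell can serve as substitutes, so there is no matching problem. Every exchange stays inside one cell, so there are no paths to reroute.

\section{Algorithm}

Algorithm~\ref{alg} is the entire reduction. Ties are broken arbitrarily. The points $c_j$ may repeat once all of $X$ is at distance $0$ from them, and cells may be empty.

\begin{algorithm}[H]
\caption{Reduction to the outlier-free problem.}\label{alg}
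Set $N:=k+m+\lceil m(12/\veps)^z\rceil$.\;
Pick any $c_1\in X$. For $j=2,\dots,N$, let $c_j$ be a point of $X$ farthest from $\{c_1,\dots,c_{j-1}\}$.\label{l:traverse}\;
Partition $X$ into \emph{cells} $B_1,\dots,B_N$ by placing each point in the cell of a nearest $c_j$.\label{l:cells}\;
\For{each integer tuple $(t_1,\dots,t_N)$ with $0\le t_j\le|B_j|$ and $\sum_j t_j\le m$}{
  Form $Y$ by taking any $t_j$ points from each cell $B_j$.\;
  Run $\A$ on $\cI-Y$.\;
}
Return the cheapest solution found, with its set $Y$ as the outliers.\;
\end{algorithm}

\section{Analysis}

Fix an optimal solution $X_0,X_1,\dots,X_k,f_1,\dots,f_k$ of $\cI$, and let
\[
r:=\max_{x\in X}D(x,\{c_1,\dots,c_N\}).
\]
Any two points in the same cell are at distance at most $2r$.

\begin{lemma}\label{lem:radius}
$m(2r)^z\le(\veps/3)^z\,\opt(\cI)$.
\end{lemma}

\begin{proof}
Assume $r>0$, and let $c_{N+1}\in X$ attain the maximum that defines $r$. For $i<j\le N+1$, the greedy choice of $c_j$ gives
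\[
D(c_j,c_i)\ge D(c_j,\{c_1,\dots,c_{j-1}\})\ge D(c_{N+1},\{c_1,\dots,c_{j-1}\})\ge r.
\]
Thus $c_1,\dots,c_{N+1}$ are pairwise at distance at least $r$. At most $m$ of them lie in $X_0$. By the triangle inequality, each of the $k$ optimal centers is at distance less than $r/2$ from at most one of them. So at least $N+1-m-k\ge m(12/\veps)^z$ of them are clustered and pay at least $(r/2)^z$ each. Hence
\[
\opt(\cI)\ge m(12/\veps)^z(r/2)^z=(3/\veps)^z\,m(2r)^z. \tag*{$\square$}
\]
\end{proof}

\begin{lemma}\label{lem:exchange}
If $Y\subseteq X$ satisfies $|Y\cap B|=|X_0\cap B|$ for every cell $B$, then $\cI-Y$ has a feasible solution of cost at most $(1+\veps)\,\opt(\cI)$.
\end{lemma}

\begin{proof}
Each cell contains equally many points of $Y\setminus X_0$ and of $X_0\setminus Y$. Pair them up within the cell. Define a bijection $\pi:X\setminus X_0\to X\setminus Y$ by sending each point of $Y\setminus X_0$ to its partner and fixing all other points. It moves at most $m$ points, each by at most $2r$.

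The clusters $\pi(X_1),\dots,\pi(X_k)$ partition $X\setminus Y$ and have the same sizes as $X_1,\dots,X_k$. With the centers $f_1,\dots,f_k$ they therefore form a feasible solution of $\cI-Y$. Write $f(x)=f_i$ for $x\in X_i$. Summing over $x\in X\setminus X_0$, the triangle inequalities for $D$ and for the $\ell_z$-norm give
\begin{align*}
\Big(\sum_x D^z(\pi(x),f(x))\Big)^{1/z}
&\le\Big(\sum_x D^z(x,f(x))\Big)^{1/z}+\Big(\sum_x D^z(\pi(x),x)\Big)^{1/z}\\
&\le\opt(\cI)^{1/z}+\big(m(2r)^z\big)^{1/z}\\
&\le(1+\veps/3)\,\opt(\cI)^{1/z},
\end{align*}
where the last step is Lemma~\ref{lem:radius}. The claim follows because $(1+\veps/3)^z\le1+\veps$. \qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
Every solution found by the algorithm is feasible for $\cI$. One iteration has $t_j=|X_0\cap B_j|$ for all $j$. By Lemma~\ref{lem:exchange}, in that iteration $\A$ returns a solution of cost at most $\alpha(1+\veps)\,\opt(\cI)$. (If $\A$ is randomized, only this call needs to achieve its ratio.)

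Lines~\ref{l:traverse} and~\ref{l:cells} take $O(nN)=O(n(k+m/\veps^z))$ time if we maintain the nearest chosen point for each $x\in X$. Each tuple is a multiset of at most $m$ cells, so the number of iterations is at most
\[
q:=\binom{N+m}{m}\le\Big(\frac{e(N+m)}{m}\Big)^m\le\Big(e\Big(\frac km+3+\Big(\frac{12}{\veps}\Big)^z\Big)\Big)^m.
\]
We enumerate the multisets as sorted lists of cell indices, skip those with some $t_j>|B_j|$, and take the first $t_j$ points of each cell. With $X$ stored as a doubly linked list, deleting and restoring $Y$ takes $O(m)$ time. Each multiset thus costs $O(m)$ time in addition to the call to $\A$. \qed

\subsection*{Extension to labelled version}

\noindent\emph{Proof of Theorem~\ref{thm:labelled}.}
Run the same traversal, but take as cells the $N\ell$ sets $B_j\cap\sigma^{-1}(l)$, and guess one count for each. The value $r$ is unchanged, so Lemma~\ref{lem:radius} still holds and the cells still have diameter at most $2r$. The bijection $\pi$ of Lemma~\ref{lem:exchange} keeps each point in its cell, so it now preserves labels. Hence $\pi(X_i)$ and $X_i$ contain equally many points of each label, and the new solution is again feasible. The cost bound is the same. The number of iterations is at most
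\[
q:=\binom{N\ell+m}{m}\le\Big(e\ell\Big(\frac km+3+\Big(\frac{12}{\veps}\Big)^z\Big)\Big)^m,
\]
and splitting the cells takes $O(n+N\ell)=O(n+q)$ additional time. \qed

\section{Conclusion and Open Problems}

The reduction rests on two facts: farthest-first traversal produces few cells of small diameter, and points within a cell are interchangeable as outliers. The list of candidate sets $Y$ is built without looking at $F$ or $\chck$, so a single list serves all constraints at once.

Jaiswal and Kumar ask how far the number of instances can be reduced. For lists built without looking at $\chck$, and for fixed $\veps$, the bound of Theorem~\ref{thm:main} is tight up to a factor $2^{O(m)}$. To see this, let $F$ consist of distinct locations $p_1,\dots,p_k$, and let $X$ have $m$ points at each. Given nonnegative integers $t_i$ with sum $m$, let $\chck$ demand $f_i=p_i$ and $|X_i|=m-t_i$. The optimum is $0$, and attaining it requires deleting exactly $t_i$ points at $p_i$. The list must therefore contain at least $\binom{k+m-1}{m}\ge\big((k/m+1)/2\big)^m$ sets.

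We leave open the best dependence on $\veps$. In particular, for $k$-means, can $\veps^{-2}$ be replaced by $\veps^{-1}$ in the base of $q$?

\end{document}
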